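\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defn}[theo]{Definition}
\newtheorem{assump}[theo]{Assumption}
\newtheorem{exa}[theo]{Example}
\newenvironment{proof}{{\bf \noindent Proof.} }{\hfill $\Box$ \smallskip}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\No{{\mathbb{N}_0}}
\def\Rn{{\mathbb{R}^n}}
\def\E{\mathbb{E}}
\def\cS{{\cal S}}
\def\cF{{\cal F}}
\def\Bs{B^{\sigma,N}_{p,q}}
\def\Fs{F^{\sigma,N}_{p,q}}
\def\Lloc{L_1^{\rm loc}}

\begin{document}

\title{On an elementary approach to generalized Besov and Triebel-Lizorkin spaces of regular distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caetano and Leopold determined exactly which Besov and Triebel-Lizorkin spaces of generalized smoothness consist of locally integrable functions. We give a short and elementary proof of their result, for the full range of parameters. The classical theorem of Sickel and Triebel is not used, and comes out as a special case.
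\end{abstract}

\hspace*{4mm}{\noindent\footnotesize{\it Mathematics Subject Classification:} 46E35, 42B25.}

\section{Introduction}

The purpose of this paper is to prove, directly from the definitions, the criteria of Caetano and Leopold \cite{CL} for the inclusions
$$\Bs(\Rn)\subset \Lloc(\Rn) \qquad\mbox{and}\qquad \Fs(\Rn)\subset\Lloc(\Rn).$$
Here the sequence $\sigma$ measures smoothness and the sequence $N$ determines the frequency bands. The criteria are Theorems \ref{thB} and \ref{thF} below.

The usual spaces correspond to $\sigma_j=2^{js}$ and $N_j=2^j$. For them the problem was solved by Sickel and Triebel \cite[Theorem 3.3.2]{ST}:

\begin{theo}\label{classical}
Let $s\in\R$, $0<p,q\le\infty$ (with $p<\infty$ for the $F$-spaces) and $s_p:=n(\frac1p-1)_+$. Both $B^s_{p,q}$ and $F^s_{p,q}$ lie in $\Lloc$ if $s>s_p$, and neither does if $s<s_p$. For $s=s_p$:
\begin{enumerate}
\item $F^s_{p,q}\subset\Lloc$ if, and only if, $p<1$ or $q\le2$;
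\item $B^s_{p,q}\subset\Lloc$ if, and only if, $q\le\min\{\max\{p,1\},2\}$.
\end{enumerate}
\end{theo}

Spaces of generalized smoothness go back to Goldman and Kalyabin; their development is described in \cite{FL}. The only proof of the general criteria known to us is the original one. It obtains sufficiency from earlier embedding theorems and from Theorem \ref{classical}, after a reduction to $N_j=2^j$. For necessity it uses the atomic decomposition theorem, two constructions with atoms having vanishing moments, and a third construction with lacunary series. The last one needs a membership criterion for such series, the theorem that integrable lacunary series have square summable coefficients, and again the reduction to $N_j=2^j$.

None of these results is needed here, nor is any maximal inequality, interpolation theorem or Hardy space theory. The proof rests on two propositions. Proposition \ref{square} bounds the $L_1$-norm of a sum of frequency blocks by that of its square function, by means of Plancherel's theorem and a telescoping sum. It gives sufficiency for all $p>1$, and also for the $F$-spaces with $p=1$. The remaining cases follow from Nikol'skij's inequality. Proposition \ref{test} tests the inclusion on finite sums with one wave packet in each frequency band, whose quasi-norms can be computed exactly. Each packet is adapted to a box, and all the necessary conditions come from choosing these boxes to be small cubes, thin slabs or one fixed cube.

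Several ideas are borrowed. The inequality in Proposition \ref{square} is classical, being in essence the embedding $F^0_{1,2}=h_1\hookrightarrow L_1$ \cite[2.5.8]{Tri}. To approach it by duality and a Carleson estimate is the method of Fefferman and Stein \cite{FS}. Our way of finishing that argument, by dividing the dual functions by their own tail sums, is in the spirit of the damping factors of Jones \cite{Jo}; compare also the Bellman function proof of Slavin and Volberg \cite{SV}. Modulated bumps and Khintchine's inequality are familiar tools for necessary conditions, used systematically by Voigtlaender \cite{Vo1,Vo2}. The slabs of variable width come from \cite{CL}, where each of them is filled with many atoms. The pointwise splitting that we use for the $F$-spaces with $p<1$ is Hedberg's \cite{He}; see \cite{BM} for a similar use.

\section{Preliminaries}

All function spaces are defined on $\Rn$. We write $\|\cdot\|_p$ for the quasi-norm of $L_p$, and define $q'$ by $\frac1{q'}=(1-\frac1q)_+$. Sequences are multiplied and inverted term by term. The letter $c$ stands for positive constants whose value may change from one occurrence to the next.

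The Fourier transform is $\cF h(\xi)=\int e^{-ix\xi}h(x)\,dx$, and the \emph{spectrum} of $h\in\cS'$ is the support of $\cF h$. If $h$ has compact spectrum, then it is a smooth function all of whose derivatives grow at most polynomially, so $\eta h\in\cS$ for $\eta\in\cS$. The spectrum of $\eta h$ then lies in the sum of the two spectra. Given a bounded set $K$ and $\rho>0$, there is an $\eta\in\cS$ with spectrum in $\{|\xi|\le\rho\}$ and $|\eta|\ge1$ on $K$. Indeed, take $\eta=\eta_0(t\,\cdot)$, where $\cF\eta_0\in C_0^\infty$, $\eta_0(0)=2$ and $t>0$ is small.

\begin{assump}\label{assump}
Throughout, $\sigma=(\sigma_j)_{j\in\No}$ and $N=(N_j)_{j\in\No}$ are sequences of positive numbers such that, for some $0<d_0\le d_1$ and $1<\lambda_0\le\lambda_1$,
$$d_0\sigma_j\le\sigma_{j+1}\le d_1\sigma_j,\qquad \lambda_0N_j\le N_{j+1}\le\lambda_1N_j,\qquad j\in\No.$$
\end{assump}

Fix $\kappa_0\in\N$ with $\lambda_0^{\kappa_0}\ge2$. The class $\Phi^N$ consists of the systems $(\varphi_j)_{j\in\No}$ of non-negative functions in $C_0^\infty$ with the following properties. Their sum is a positive constant; $|D^\gamma\varphi_j(\xi)|\le c_\gamma(1+|\xi|)^{-|\gamma|}$ for all $\gamma$, uniformly in $j$; and on the support of $\varphi_j$ one has $|\xi|\le N_{j+\kappa_0}$ and, if $j\ge\kappa_0$, also $|\xi|\ge N_{j-\kappa_0}$. For $f\in\cS'$ we put
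$$f_j:=\cF^{-1}(\varphi_j\cF f).$$

\begin{defn}
Let $0<p,q\le\infty$, with $p<\infty$ in the $F$-case. The spaces $\Bs$ and $\Fs$ consist of the $f\in\cS'$ for which, respectively,
$$\|f\,|\,\Bs\|:=\big\|(\sigma_j\|f_j\|_p)_j\,|\,\ell_q\big\|,\qquad
\|f\,|\,\Fs\|:=\Big\|\,\big\|(\sigma_jf_j(\cdot))_j\,|\,\ell_q\big\|\,\Big\|_p$$
is finite.
\end{defn}

These are quasi-Banach spaces, continuously embedded in $\cS'$, and a change of the system in $\Phi^N$ leads to an equivalent quasi-norm (see \cite{FL} and \cite[Section 2]{CL}). Nothing else from their theory will be used.

We fix a convenient system. Choose $0<\delta<\frac12$ with $1+\delta\le(1-2\delta)\lambda_0$, and a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge1+\delta$. Set
$$\varphi_0:=\chi(\cdot/N_0),\qquad \varphi_j:=\chi(\cdot/N_j)-\chi(\cdot/N_{j-1}),\quad j\in\N.$$
Since $(1+\delta)N_{j-1}\le(1-2\delta)N_j$, this system belongs to $\Phi^N$ and
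\begin{equation}\label{plateau}
\varphi_j(\xi)=1,\quad \varphi_l(\xi)=0\ \ (l\ne j)\qquad\mbox{if }\ (1-2\delta)N_j\le|\xi|\le N_j .
\end{equation}
On the spectrum of $f_j$ we have $|\xi|\le\frac32N_j$ and, if $j\ge1$, also $|\xi|\ge N_{j-1}$. Moreover $f=\sum_jf_j$ in $\cS'$. Hence $f\in\Lloc$ as soon as this series converges in $L_1(K)$ for every ball $K$.

\section{Preparatory results}

\subsection{Nikol'skij's inequality}

We include the usual proof of the following well-known estimates (cf. \cite[1.3.2, 1.4.1]{Tri}).

\begin{lem}\label{nik}
Let $0<p\le1$, and let $h\in\cS'\cap L_p$ have spectrum in $\{|\xi|\le\rho\}$. Then, with $c=c(n,p)$,
$$\|h\|_\infty\le c\,\rho^{n/p}\|h\|_p,\qquad \|h\|_1\le c\,\rho^{n(\frac1p-1)}\|h\|_p.$$
\end{lem}

\begin{proof}
For $h\in\cS$, Fourier inversion gives
$$\|h\|_\infty\le c\rho^n\|h\|_1\le c\rho^n\|h\|_\infty^{1-p}\|h\|_p^p,$$
whence the first estimate. For general $h$, apply it to $\eta_0(t\,\cdot)h$, with $\eta_0$ as above, and let $t\to0$. The second estimate follows from the first and $\|h\|_1\le\|h\|_\infty^{1-p}\|h\|_p^p$.
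\end{proof}

\subsection{A square function estimate}

\begin{prop}\label{square}
Let $b>1$ and $h_1,\dots,h_J\in\cS$, where $h_j$ has spectrum in $\{N_j/b\le|\xi|\le bN_j\}$. Then, with $c=c(n,b,\lambda_0)$,
$$\Big\|\sum_j h_j\Big\|_1\le c\,\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_1 .$$
\end{prop}

\begin{proof}
Take an even $\psi\in\cS$ with spectrum in $\{\frac1{2b}\le|\xi|\le2b\}$ and $\cF\psi=1$ on $\{\frac1b\le|\xi|\le b\}$, and put $\psi_j:=N_j^n\psi(N_j\,\cdot)$. Choose a measurable $g$ with $|g|\le1$ and $g\sum h_j=|\sum h_j|$, and put $g_j:=\psi_j*g$. As $h_j=\psi_j*h_j$,
\begin{equation}\label{dual}
\Big\|\sum_jh_j\Big\|_1=\sum_j\int h_j\,g=\sum_j\int h_j\,g_j\le\sum_j\int|h_jg_j| .
\end{equation}
Consider the tail sums
$$T_j:=1+\sum_{l=j}^J|g_l|^2\quad(1\le j\le J),\qquad T_{J+1}:=1.$$

(i) \emph{If $I$ is a cube with edge length $N_j^{-1}$, then $\int_IT_j\le c|I|$.}

Write $g=g'+g''$, where $g'$ equals $g$ on the concentric cube $3I$ and vanishes elsewhere. Since $\lambda_0>1$, the sum $\sum_l|\cF\psi(\xi/N_l)|^2$ is bounded. So Plancherel's theorem gives
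$$\sum_l\|\psi_l*g'\|_2^2\le c\|g'\|_2^2\le c|I|.$$
For $x\in I$ and $l\ge j$ we have
$$|\psi_l*g''(x)|\le\int_{|y|\ge N_l/N_j}|\psi(y)|\,dy\le c\,N_j/N_l\le c\,\lambda_0^{j-l},$$
which is square summable over $l\ge j$. This proves (i).

\smallskip
(ii) \emph{The function $m:=h_jg_j$ satisfies $\int|m|\le c\int|m|/T_j$.}

It belongs to $\cS$ and has spectrum in $\{|\xi|\le3bN_j\}$. Thus $m=\omega_j*m$, where $\omega_j:=N_j^n\omega(N_j\,\cdot)$ and $\omega\in\cS$ is fixed with $\cF\omega=1$ on $\{|\xi|\le3b\}$. For $x$ in the cube $y+N_j^{-1}(\nu+[0,1]^n)$, $\nu\in\Z^n$, we have $|\omega_j(x-y)|\le cN_j^n(1+|\nu|)^{-n-1}$. Applying (i) to each of these cubes, we get $\int|\omega_j(x-y)|\,T_j(x)\,dx\le c$ for all $y$. By Fubini's theorem $\int|m|\,T_j\le c\int|m|$. Now the Cauchy-Schwarz inequality yields
$$\Big(\int|m|\Big)^2\le\int|m|\,T_j\,\int\frac{|m|}{T_j}\le c\int|m|\,\int\frac{|m|}{T_j},$$
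and (ii) follows.

\smallskip
(iii) At every point,
$$\sum_j\frac{|g_j|^2}{T_j^2}\le\sum_j\frac{T_j-T_{j+1}}{T_jT_{j+1}}=\sum_j\Big(\frac1{T_{j+1}}-\frac1{T_j}\Big)\le1 .$$
Together with (ii) and the Cauchy-Schwarz inequality for sums, this gives
$$\sum_j\int|h_jg_j|\le c\int\sum_j|h_j|\,\frac{|g_j|}{T_j}\le c\int\Big(\sum_j|h_j|^2\Big)^{1/2}.$$
In view of \eqref{dual}, the proof is complete.
\end{proof}

\begin{cor}\label{regular}
Let $f\in\cS'$. If $Sf:=(\sum_j|f_j|^2)^{1/2}$ belongs to $L_p$ for some $1\le p\le\infty$, then $f\in\Lloc$.
\end{cor}

\begin{proof}
Given a ball $K$, take $\eta\in\cS$ with spectrum in $\{|\xi|\le N_0/2\}$ and $|\eta|\ge1$ on $K$. The functions $\eta f_j$, $j\ge1$, satisfy the hypothesis of Proposition \ref{square} with $b=2\lambda_1$. Hence, for $1\le k\le J$,
$$\int_K\Big|\sum_{j=k}^Jf_j\Big|\le c\int|\eta|\Big(\sum_{j\ge k}|f_j|^2\Big)^{1/2}.$$
By H\"older's inequality $\eta\,Sf\in L_1$, so the right-hand side tends to $0$ as $k\to\infty$, by dominated convergence. Thus $\sum_jf_j$ converges in $L_1(K)$.
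\end{proof}

\subsection{Wave packets}

We need the simplest case of Khintchine's inequality. Let $\E$ be the average over all choices of signs $\varepsilon_j=\pm1$. For finitely many complex numbers $z_j$,
\begin{equation}\label{khin}
\Big(\sum_j|z_j|^2\Big)^{1/2}\le\sqrt3\;\E\Big|\sum_j\varepsilon_jz_j\Big| .
\end{equation}
Indeed, for $Z=\sum\varepsilon_jz_j$, expansion gives $\E|Z|^2=\sum|z_j|^2$ and $\E|Z|^4\le3(\E|Z|^2)^2$, while $\E|Z|^2\le(\E|Z|)^{2/3}(\E|Z|^4)^{1/3}$ by H\"older's inequality.

Put $\Lambda:=\sum_jN_j^{-1}<\infty$ and $Q:=[0,2\Lambda]^n$. By a \emph{$j$-box} we mean a product of $n$ closed intervals, each of length at least $N_j^{-1}$, which is contained in $Q$.

\begin{prop}\label{test}
Let $A$ be $\Bs$ or $\Fs$, and assume that $A\subset\Lloc$. Then there is a constant $c$ with the following property. Let $a=(a_j)_{j\in\No}$ be a finitely supported non-negative sequence, and let a $j$-box $R_j$ be given for each $j$ with $a_j\ne0$.
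\begin{description}
\item[(a)] If all the $R_j$ are the same box $R$, then
$$|R|^{1-\frac1p}\,\|a\,|\,\ell_2\|\le c\,\|\sigma a\,|\,\ell_q\|.$$
\item[(b)] If $A=\Bs$ and the $R_j$ have disjoint interiors, then
$$\sum_ja_j|R_j|^{1-\frac1p}\le c\,\|\sigma a\,|\,\ell_q\|.$$
\end{description}
\end{prop}

\begin{proof}
The restriction map $A\to L_1(Q)$ has a closed graph, because convergence in either space implies convergence as distributions in the interior of $Q$. By the closed graph theorem, which holds for quasi-Banach spaces \cite[Theorem 2.15]{Ru},
\begin{equation}\label{cg}
\int_Q|f|\le c\,\|f\,|\,A\|,\qquad f\in A .
\end{equation}

Fix $\theta\in\cS$ with spectrum in $\{|\xi|\le\delta\}$ and $|\theta|\ge1$ on $[0,1]^n$. For a box $R=\prod_k[y_k,y_k+t_k]$ put
$$\theta_R(x):=|R|^{-1/p}\,\theta\Big(\frac{x_1-y_1}{t_1},\dots,\frac{x_n-y_n}{t_n}\Big).$$
Then $\|\theta_R\|_p=\|\theta\|_p$, and $|\theta_R|\ge|R|^{-1/p}$ on $R$. If $R$ is a $j$-box, the spectrum of $\theta_R$ lies in $\{|\xi|\le\delta N_j\}$. For signs $\varepsilon_j=\pm1$ consider the finite sum
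$$f^\varepsilon(x):=\sum_j\varepsilon_j\,a_j\,e^{i(1-\delta)N_jx_1}\,\theta_{R_j}(x).$$
Its $j$-th term has spectrum in $\{(1-2\delta)N_j\le|\xi|\le N_j\}$, so by \eqref{plateau} this term is exactly $(f^\varepsilon)_j$. Thus $|(f^\varepsilon)_j|=a_j|\theta_{R_j}|$, and
$$\|f^\varepsilon\,|\,A\|=\|\theta\|_p\,\|\sigma a\,|\,\ell_q\|.$$
This identity holds for arbitrary boxes in the $B$-case, and for equal boxes in the $F$-case. Insert $f^\varepsilon$ in \eqref{cg}, average over the signs and apply \eqref{khin} at each point of $Q$. With $1_{R}$ denoting the characteristic function of $R$, we obtain
$$\int_Q\Big(\sum_ja_j^2\,|R_j|^{-2/p}\,1_{R_j}\Big)^{1/2}\le c\,\|\sigma a\,|\,\ell_q\|.$$
Under the hypothesis of (a) or of (b), this integral equals the left-hand side of the corresponding assertion.
\end{proof}

\section{Main results}

The conditions will appear through H\"older's inequality and its standard converse.

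\begin{lem}\label{holder}
Let $0<u,q\le\infty$ and $\frac1r:=(\frac1u-\frac1q)_+$, and let $w$ be a positive sequence. Then $\|wa\,|\,\ell_u\|\le\|w\,|\,\ell_r\|\,\|a\,|\,\ell_q\|$ for every sequence $a$. Conversely, if $\|wa\,|\,\ell_u\|\le c\,\|a\,|\,\ell_q\|$ for all finitely supported $a\ge0$, then $w\in\ell_r$.
\end{lem}

\begin{proof}
If $q\le u$, use $\|\cdot|\,\ell_u\|\le\|\cdot|\,\ell_q\|$ for the first assertion and unit vectors for the second. If $q>u$, the first assertion is H\"older's inequality. For the second take $a_j=w_j^{r/q}$ for $j\le J$ and $a_j=0$ otherwise. This gives $(\sum_{j\le J}w_j^r)^{1/u}\le c\,(\sum_{j\le J}w_j^r)^{1/q}$, that is, $\sum_{j\le J}w_j^r\le c^r$ for all $J$.
\end{proof}

The next two statements are those of \cite[Theorems 4.3 and 4.4]{CL}. For $q=\infty$ the exponents $\frac{pq}{q-p}$ and $\frac{2q}{q-2}$ are read as $p$ and $2$.

\begin{theo}\label{thB}
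Let $0<p,q\le\infty$, and let $\sigma$, $N$ satisfy Assumption \ref{assump}. Then $\Bs\subset\Lloc$ if, and only if,
\begin{enumerate}
\item $(\sigma_j^{-1}N_j^{n(\frac1p-1)})_j\in\ell_{q'}$, \ when $0<p\le1$;
\item $\sigma^{-1}\in\ell_\infty$, \ when $1<p\le\infty$ and $q\le\min\{p,2\}$;
\item $\sigma^{-1}\in\ell_{\frac{pq}{q-p}}$, \ when $1<p\le2$ and $q>p$;
\item $\sigma^{-1}\in\ell_{\frac{2q}{q-2}}$, \ when $2<p\le\infty$ and $q>2$.
\end{enumerate}
\end{theo}

\begin{proof}
For $p>1$ put $u:=\min\{p,2\}$ and $\frac1r:=(\frac1u-\frac1q)_+$. In each of the cases 2--4 the condition is $\sigma^{-1}\in\ell_r$.

\smallskip
(i) \emph{Sufficiency.} Let $f\in\Bs$. If $p\le1$, Lemmas \ref{nik} and \ref{holder} give
$$\sum_j\|f_j\|_1\le c\sum_j\big(\sigma_j^{-1}N_j^{n(\frac1p-1)}\big)\,\sigma_j\|f_j\|_p\le c\,\|f\,|\,\Bs\|,$$
so $f\in L_1$. If $p>1$, we use in turn $u\le2$, the triangle inequality in $L_{p/u}$ and Lemma \ref{holder}:
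$$\|Sf\|_p\le\Big\|\Big(\sum_j|f_j|^u\Big)^{1/u}\Big\|_p\le\Big(\sum_j\|f_j\|_p^u\Big)^{1/u}\le\|\sigma^{-1}\,|\,\ell_r\|\,\|f\,|\,\Bs\|.$$
So $f\in\Lloc$ by Corollary \ref{regular}.

\smallskip
Now assume $\Bs\subset\Lloc$, and let $a\ge0$ be finitely supported. In each of the next three steps we prove an inequality for $a$. Replacing $a$ by $\sigma^{-1}a$ and applying Lemma \ref{holder} then gives the required condition.

\smallskip
(ii) \emph{Necessity for $p\le1$.} Let the $R_j$ be cubes with edge lengths $N_j^{-1}$, placed side by side along the $x_1$-axis. They fit into $Q$ by the definition of $\Lambda$. Proposition \ref{test}(b) gives
$$\sum_jN_j^{n(\frac1p-1)}a_j\le c\,\|\sigma a\,|\,\ell_q\|.$$

(iii) \emph{Necessity for $1<p\le2$.} We claim that $\|a\,|\,\ell_p\|\le c\,\|\sigma a\,|\,\ell_q\|$. By homogeneity we may suppose $\sum_ja_j^p=1$. Then $[0,2\Lambda]$ contains consecutive intervals $I_j$ of lengths $N_j^{-1}+\Lambda a_j^p$. The slabs $R_j:=I_j\times[0,2\Lambda]^{n-1}$ are $j$-boxes with $|R_j|\ge\Lambda^na_j^p$. Proposition \ref{test}(b) gives
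$$c\,\|\sigma a\,|\,\ell_q\|\ge\sum_ja_j\,(\Lambda^na_j^p)^{1-\frac1p}=\Lambda^{n(1-\frac1p)},$$
which proves the claim.

\smallskip
(iv) \emph{Necessity for $2<p\le\infty$.} Proposition \ref{test}(a) with $R=Q$ gives $\|a\,|\,\ell_2\|\le c\,\|\sigma a\,|\,\ell_q\|$.
\end{proof}

\begin{theo}\label{thF}
Let $0<p<\infty$ and $0<q\le\infty$, and let $\sigma$, $N$ satisfy Assumption \ref{assump}. Then $\Fs\subset\Lloc$ if, and only if,
\begin{enumerate}
\item $(\sigma_j^{-1}N_j^{n(\frac1p-1)})_j\in\ell_\infty$, \ when $0<p<1$;
\item $\sigma^{-1}\in\ell_\infty$, \ when $1\le p<\infty$ and $q\le2$;
\item $\sigma^{-1}\in\ell_{\frac{2q}{q-2}}$, \ when $1\le p<\infty$ and $q>2$.
\end{enumerate}
\end{theo}

\begin{proof}
In cases 2 and 3 the condition is $\sigma^{-1}\in\ell_r$, where $\frac1r:=(\frac12-\frac1q)_+$.

\smallskip
(i) \emph{Sufficiency.} Let $\|f\,|\,\Fs\|\le1$. If $p\ge1$, Lemma \ref{holder}, applied at each point, gives $\|Sf\|_p\le\|\sigma^{-1}\,|\,\ell_r\|$. So $f\in\Lloc$ by Corollary \ref{regular}.

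If $p<1$, put $G:=\sup_j\sigma_j|f_j|$, so that $\|G\|_p\le1$. The hypothesis gives $|f_j|\le cN_j^{n(1-\frac1p)}G$, and then Lemma \ref{nik} gives $|f_j|\le cN_j^n$. We use the second bound for small $j$ and the first for large $j$. At every point where $0<G<\infty$,
$$\sum_j|f_j|\le c\sum_{N_j^n\le G^p}N_j^n+c\,G\sum_{N_j^n>G^p}N_j^{n(1-\frac1p)}\le c\,G^p,$$
since $\lambda_0>1$ and $p<1$ allow us to compare both sums with geometric series. Where $G=0$, all the $f_j$ vanish. Integrating, we get $\sum_j\|f_j\|_1\le c$, so $f\in L_1$.

\smallskip
(ii) \emph{Necessity.} If $p<1$, apply Proposition \ref{test}(a) to the $j$-th unit vector and $R=[0,N_j^{-1}]^n$. It gives $N_j^{n(\frac1p-1)}\le c\,\sigma_j$, with $c$ independent of $j$. If $p\ge1$, the same proposition with $R=Q$ gives $\|a\,|\,\ell_2\|\le c\,\|\sigma a\,|\,\ell_q\|$ for all finitely supported $a\ge0$. Hence $\sigma^{-1}\in\ell_r$ by Lemma \ref{holder}.
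\end{proof}

\begin{exa}
{\em Let $N_j=2^j$ and $\sigma_j=2^{js}$. Every condition in the two theorems then asks that $(2^{-j(s-s_p)})_j$ belong to a certain $\ell_r$. This is true for $s>s_p$ and false for $s<s_p$. For $s=s_p$ it is true exactly when $r=\infty$. Reading off the cases with $r=\infty$, we obtain Theorem \ref{classical}.}
\end{exa}

\end{document}
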